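\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.6em}

\def\C{\mathbb C}
\def\T{\mathbf T}
\def\TT{\widetilde{\mathbf T}}
\def\Sym{{\rm Sym}}

\title[The Terwilliger algebras of symmetric groups]{The cut-and-join operator and the Terwilliger algebras of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Terwilliger algebra $\T$ of the symmetric group $S_n$ is the algebra of operators on $\C^{S_n}$ generated by the class sums and by the projections onto the conjugacy classes. It lies in the centralizer algebra $\TT$ of conjugation and inversion. For Johnson graphs the corresponding inclusion is an equality. Bogaerts and Dukes conjectured the same for $S_n$, and computations refuted this for $n=6,7$. We prove that their conjecture is true asymptotically:
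$$
\dim\T=\left(\tfrac12+o(1)\right)n!,
\qquad
\dim\T/\dim\TT\to1 .
$$
To almost every partition of $n$ we attach two irreducible $\T$-modules. These modules are mutually non-isomorphic, and their copies fill all but $o(n!)$ dimensions of $\C^{S_n}$. On the other hand $\T\neq\TT$ for every $n\geq12$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We begin by fixing some notation. Vector spaces are complex inner product spaces, and $f^*$ is the adjoint of $f$. For a finite set $X$ the space $\C^X$ has the orthonormal basis $X$. The group $S_n$ permutes the {\it letters} $1,\ldots,n$. For a partition $\mu$ of $n$ we write $S^\mu$ for the irreducible $S_n$-module and $d_\mu$ for its dimension. The {\it Plancherel measure} gives $\mu$ the weight $d_\mu^2/n!$. The {\it rank} of $\mu$ is the side of the largest square in its diagram. The symbol $o(\cdot)$ refers to $n\to\infty$.

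\begin{defn}[\cite{Ter,BM}]\label{defn:T}
Let $V=\C^{S_n}$. For a cycle type $\rho$, let $A_\rho\in{\rm End}(V)$ be the multiplication by the sum of all permutations of type $\rho$, and let $E^*_\rho$ be the orthogonal projection onto their span. The {\it Terwilliger algebra} $\T$ of $S_n$ is the algebra generated by all $A_\rho$ and $E^*_\rho$.
\end{defn}

The algebra $\T$ is closed under adjoints and hence semisimple. The group $S_n$ acts on $V$ by conjugation, and this action commutes with the inversion $\iota:x\mapsto x^{-1}$. Write
\begin{gather}\label{decV}
V=\bigoplus_{\mu}S^\mu\otimes(M_\mu^+\oplus M_\mu^-),
\end{gather}
where $\iota$ acts on $M_\mu^\pm$ as $\pm1$. Let $\TT$ denote the centralizer algebra of $S_n\times\langle\iota\rangle$ on $V$.

\begin{lem}\label{lem:incl}
We have $\T\subseteq\TT\cong\bigoplus_{\mu,\pm}{\rm End}(M_\mu^\pm)$. In particular each $M^\pm_\mu$ is a $\T$-module.
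\end{lem}
\begin{proof}
The class sums are central and each class is closed under inversion. Now apply Schur's lemma to (\ref{decV}).
\end{proof}

For the Johnson graph, which comes from the Gelfand pair $(S_D,S_k\times S_{D-k})$, the Terwilliger algebra equals the centralizer algebra of a vertex stabilizer \cite{TFIL}. Huang \cite{Huang} derived its irreducible modules and its dimension from the Clebsch--Gordan rule. The algebra $\T$ comes in the same way from the Gelfand pair $(S_n\times S_n,S_n)$. Bogaerts and Dukes \cite[Conjecture 3.5]{BD} conjectured that $\T=\TT$. This fails for $n=6,7$ \cite{HO,HMR}, and to our knowledge even the order of magnitude of $\log\dim\T$ was unknown. Our main results are the following.

\begin{thm}\label{thm:modules}
There is a constant $C$ with the following property. For all large $n$, and each partition $\mu$ of $n$ of rank at least $Cn^{1/4}$, there are irreducible $\T$-submodules $U_\mu^+\subseteq M_\mu^+$ and $U_\mu^-\subseteq M_\mu^-$ such that:
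\begin{enumerate}
\item The $\T$-modules $U_\mu^\pm$ are mutually non-isomorphic.
\item The submodule $\bigoplus_{\mu,\pm}S^\mu\otimes U_\mu^\pm$ of $V$ has dimension $(1-o(1))\,n!$.
\item In Plancherel probability, $\dim U_\mu^\pm/d_\mu\to\frac12$ and $\dim U_\mu^\pm/\dim M_\mu^\pm\to1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dim}
Both $\dim\T$ and $\dim\TT$ are equal to $\left(\frac12+o(1)\right)n!$.
\end{thm}

The conjecture survives only in this asymptotic form.

\begin{prop}\label{prop:neq}
If $n\geq8$ is even or $n\geq13$ is odd, then $\T\neq\TT$.
\end{prop}

An element of $\T$ can cut and join cycles of prescribed lengths, but it sums over all places where this can be done. Our method is to show that $\T$ can nevertheless imitate operations on individual places. In \S\ref{s:prelim} we make this precise and prove a lemma that turns approximate imitations into exact ones. In \S\ref{s:Johnson} we use Johnson graphs to control a bounded number of letters. In \S\ref{s:long} an induction extends the control to all but $O(n^{1/4})$ letters. In \S\ref{s:irr} we construct the modules $U_\mu^\pm$, and in \S\ref{s:cover} we show that they nearly fill a typical conjugacy class. The dimensions are computed in \S\ref{s:dim}.

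\section{Preliminaries on cuts, joins and markers}\label{s:prelim}

\begin{defn}
A {\it slot} is a container for one letter. A {\it ring of length $\ell$} is a container for $\ell$ letters arranged in a directed cycle. A {\it frame} $F$ is a finite list of slots and rings. If $F$ has room for $m$ letters, then $P(F)$ is the space whose orthonormal basis consists of all fillings of $F$ with $1,\ldots,m$.
\end{defn}

The group $S_m$ acts on $P(F)$ by renaming letters, and $\iota$ acts by reversing all rings. The permutations of the slots act by moving their contents, and they commute with $S_m$ and $\iota$. For a concatenation of frames we have $P(F,F')=P(F)\circ P(F')$, where $\circ$ is the induction product. Hence a homomorphism defined on a few containers acts on every longer frame, leaving the other containers unchanged. The {\it density} of a subspace is its dimension divided by that of the ambient space. Densities of submodules multiply under $\circ$. A frame holds $n$ letters unless it occurs as a part of a longer frame.

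For a word $u$ let $\bar u$ be the reversed word, let $(u)$ be the ring that reads $u$, and put $[u]=(u)+(\bar u)$. To {\it close} a sequence of slots with content $u$ is to replace it by $(u)$. The {\it cut} of a ring into lengths $a$ and $b$ sends $(w)$ to the sum of the $a+b$ pairs $(u)(v)$ with $(uv)=(w)$ and $|u|=a$. Its adjoint is the {\it join}, which sends $(u)(v)$ to the sum of $(u'v')$ over all rotations $u'$ of $u$ and $v'$ of $v$.

Suppose that $F$ consists of rings, with lengths $\rho$. Reading rings as cycles gives a surjection $P(F)\to E_\rho^*V$. When the lengths are distinct we use it to identify the two spaces. Let $A$ denote the class sum of the transpositions, the {\it cut-and-join operator}.

\begin{lem}\label{lem:cutjoin}
Apply a cut or a join to a frame of rings. Suppose that no further ring has the length of an input ring. Then the above surjections carry this operation to a positive multiple of some $E_\sigma^*AE_\rho^*$.
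\end{lem}
\begin{proof}
Multiplication by a transposition cuts a cycle at its two letters, or joins two cycles at them. The types $\rho$ and $\sigma$ determine the lengths involved. By hypothesis these lengths determine the input rings.
\end{proof}

\begin{defn}
A {\it realization} of a unitary $S_n\times\langle\iota\rangle$-module $P$ is an equivariant isometry $j:P\to V^{\oplus d}$ such that the $d\times d$ matrix $jj^*$ has entries in $\T$. Given realizations $j,j'$ of $P,P'$, a map $f:P\to P'$ is {\it admissible} if $j'f=Xj$ for some matrix $X$ over $\T$.
\end{defn}

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item Linear combinations, composites and adjoints of admissible maps are admissible.
\item If $p$ is an admissible orthogonal projection on $P$, then the restriction of $j$ realizes $pP$, and the inclusion $pP\to P$ is admissible.
\item Let $\kappa:P'\to P^{\oplus r}$ be an equivariant isometry such that $\kappa\kappa^*$ has admissible entries. Then $j^{\oplus r}\kappa$ realizes $P'$, and the components of $\kappa$ are admissible.
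\end{enumerate}
\end{lem}
\begin{proof}
A map $f$ is admissible if and only if $j'fj^*$ has entries in $\T$. All three statements follow from this.
\end{proof}

For a set $Z$ of $b$ slots, let $\Pi_Z$ be the sum of the primitive central idempotents of $\C[\Sym(Z)]$ whose diagrams have at most $b^{2/3}$ rows and at most $b^{2/3}$ columns.

\begin{lem}\label{lem:plancherel}
For large $b$, the partitions of $b$ with more than $b^{2/3}$ rows or columns have Plancherel measure at most $\exp(-b^{2/3})$. Thus the image of $\Pi_Z$ has density at least $1-\exp(-b^{2/3})$.
\end{lem}
\begin{proof}
By the Robinson--Schensted correspondence, a row or column of length at least $t$ corresponds to a monotone subsequence of length $t$ in a random permutation. This has probability at most $2\binom bt/t!\leq2(e^2b/t^2)^t$. Take $t=\lceil b^{2/3}\rceil$.
\end{proof}

An equivariant map cannot test the name of a letter. The next lemma provides a substitute. We may borrow letters from certain slots, the {\it markers}, and keep only those terms in which every borrowed letter returns to its own slot. We call these the {\it ideal} terms.

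\begin{lem}\label{lem:marker}
Let $P,P'$ be realized modules, both having disjoint blocks $Z_1,\ldots,Z_t$ of $b$ slots, with a marker $z_i\in Z_i$ for each $i$. Let $Y$ be a further set of slots of $P$. Assume that all permutations of these slots of $P$, and of these slots of $P'$, are admissible. Let $Q:P\to P'$ commute with each $\Sym(Z_i)$, and suppose that
$$
Q\Big(1+\sum_\pi c_\pi\pi\Big)
$$
is admissible, where each $\pi\in\Sym(Y\cup\{z_1,\ldots,z_t\})$ in the sum moves $\nu(\pi)\geq1$ markers. If
\begin{gather}\label{small}
\sum_\pi|c_\pi|\,\delta^{\lceil\nu(\pi)/3\rceil}<1,\qquad\hbox{where }\delta=b^{-1/3},
\end{gather}
then $Q\Pi$ is admissible, where $\Pi=\prod_i\Pi_{Z_i}$.
\end{lem}
\begin{proof}
Let $\hat\pi$ be the average of the conjugates of $\pi$ under $\prod_i\Sym(Z_i)$. We first bound the operator norm of $\Pi\hat\pi\Pi$. The cycles of $\pi$ can be properly colored with three colors. So there is a set $I$ of at least $\nu(\pi)/3$ indices such that $\pi(z_i)\neq z_{i'}$ for all $i,i'\in I$. Then
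$$
\pi=\prod_{i\in I}(z_i\ \pi(z_i))\cdot\pi',
$$
where $\pi'$ fixes $Z_i$ pointwise for each $i\in I$. Averaging over these blocks alone gives
$$
\prod_{i\in I}\Big(\frac1b\sum_{z\in Z_i}(z\ \pi(z_i))\Big)\cdot\pi'.
$$
The inner sum is a Jucys--Murphy element. It commutes with $\Sym(Z_i)$, and its eigenvalues on an isotypic component are the contents of the addable boxes \cite{OV}. On the image of $\Pi_{Z_i}$ its norm is therefore at most $b^{2/3}$. Averaging over the remaining blocks commutes with $\Pi$ and does not increase norms. Hence $\|\Pi\hat\pi\Pi\|\leq\delta^{|I|}$.

Now average the given admissible map over $\prod_i\Sym(Z_i)$ and multiply it by $\Pi$ on both sides. We find that $Q\Pi(1+x)$ is admissible, where $x=\sum c_\pi\Pi\hat\pi\Pi$. By (\ref{small}) we have $\|x\|<1$. So $1+x$ has an inverse in the group algebra of the slots, and this inverse is admissible.
\end{proof}

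\section{The connection to Johnson graphs}\label{s:Johnson}

Fixed points of a permutation are interchangeable, so they cannot serve as slots. In this section we realize slots inside the eigenspaces of Johnson graphs.

Fix a sufficiently large absolute constant $L_0\in\mathbb Z$. Put $a_t=10^tL_0$ for $t\geq1$. Let $\Sigma_0$ be the set of integers within distance $4$ of some $a_t$, $2a_t$ or $3a_t$. We call a ring {\it uniform} if it carries the normalized sum of all cyclic orders of its letters. A uniform ring records only a set of letters.

\begin{lem}\label{lem:uniform}
Consider a ring of length $c\geq7$ in a frame of rings, no other of which has length $3$, $c-3$ or $c$. The orthogonal projection that makes this ring uniform is given by an element of $\T$.
\end{lem}
\begin{proof}
Cut off three letters and join them again. By Lemma \ref{lem:cutjoin} this is given by an element of $\T$. It acts on the cyclic orders as a symmetric nonnegative matrix with constant row sums. Among its moves are $xyzw\to wxyz$ and $wxyz\to xywz$, so its graph is connected. By the Perron--Frobenius theorem the projection is a polynomial in this matrix.
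\end{proof}

Fix $N\geq1$. A {\it basic frame} consists of a {\it uniform group} of $3a_t$ slots for each $1\leq t\leq N+1$, of $D\leq N$ {\it free} slots, and of rings with distinct lengths outside $\{1,3\}\cup\Sigma_0$. Its {\it basic module} is the subspace of $P(F)$ fixed by all permutations within the uniform groups.

\begin{prop}\label{prop:basic}
The basic modules have realizations for which the following maps between them are admissible:
\begin{enumerate}
\item Permutations of the free slots, cuts and joins.
\item The operator $\sum_{z\in Z}(z\ p)$, for a uniform group $Z$ and a free slot $p$.
\item Closing one free slot and joining it to a ring; closing two free slots.
\item In the absence of a ring of length $2$, the map $abcd\mapsto[abcd]$ on four free slots. This may be followed by a join with another ring, even one of length $4$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify the $t$-th uniform group with a uniform ring of length $3a_t$, with letter set $C$. For a further letter $y$ put
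$$
s_t(y,C)=\sum_{B}\big(B,\,(C\cup\{y\})\setminus B\big),
$$
where $B$ runs over the $a_t$-subsets of $C\cup\{y\}$ that contain $y$. Both entries on the right are read as uniform rings. Thus $s_t$ is the inclusion matrix of points against the vertices of the Johnson graph $J(3a_t+1,a_t)$. It is injective, and its image is the sum of the first two eigenspaces. Let $u_t=s_t(s_t^*s_t)^{-1/2}$. We say that the isometry $u_t$ {\it stores} $y$ at location $t$.

Regard $y$ as a ring of length $1$. Up to a scalar, $s_t$ is obtained by cutting $C$ into lengths $a_t-1$ and $2a_t+1$, joining $y$ to the first piece, and making that piece uniform. Similarly $s_t^*$ is obtained by cutting one letter off $B$, joining the two long rings, and making the result uniform. By Lemmas \ref{lem:cutjoin} and \ref{lem:uniform}, both $u_t$ and $u_t^*$ are given by elements of $\T$ if no other ring has length $1$ or $3$. For $s_t^*$ other rings of length $1$ do no harm.

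Realize a basic module by storing its $t$-th free letter at location $t$, for $1\leq t\leq D$. The projection onto the image is the product of some $E_\rho^*$, of projections from Lemma \ref{lem:uniform}, and of the $u_tu_t^*$. So this is a realization.

(i): The map $u_{t'}u_t^*$ moves a letter to an empty location $t'$. One location is always empty, so these moves give all permutations. For cuts and joins use Lemma \ref{lem:cutjoin}.

(ii): Move the letters so that the location belonging to $Z$ is empty. Release the letter of $p$, join it to the ring of $Z$, make this ring uniform, cut off one letter, and store that letter. After undoing the moves we have applied a positive multiple of $1+\sum_{z\in Z}(z\ p)$.

(iii), (iv): Write $u_t^*=s_t^*h_t$, where $h_t$ is a polynomial in $s_ts_t^*$. Apply all the required $h_t$ first. The letters can then be released one at a time by the $s_t^*$, and joined in between. Releasing one letter, or two, gives (iii). Releasing $a,b$ and then $c,d$ gives $(ab)(cd)$, whose join is $J(ab|cd)=[abcd]+[abdc]$. Finally
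$$
2[abcd]=J(ab|cd)+J(ad|bc)-J(ac|bd).
$$
Lemma \ref{lem:cutjoin} applies to every join here, since it allows the two input rings to have equal lengths.
\end{proof}

\begin{prop}\label{prop:short}
There are constants $b_*$ and $t_*$, depending only on $L_0$, with the following property. Let $\Pi$ be the product of the $\Pi_Z$ over $t_*$ disjoint blocks $Z$ of $b_*$ free slots. On the image of $\Pi$ the following maps on the remaining free slots are admissible between basic modules, provided that every other ring has length $5$ or length greater than $|u|+12$:
\begin{enumerate}
\item $u\mapsto[u]$, where $|u|=5$ or $8\leq|u|\leq L_0$.
\item $(u,v)\mapsto(u)(v)+(\bar u)(\bar v)$, where either $|u|=6$ and $|v|=5$, or $8\leq|u|\leq L_0$ and $|v|\in\{5,6\}$.
\end{enumerate}
\end{prop}
\begin{proof}
For each of these finitely many maps $Q$ we give a composite of maps from Proposition \ref{prop:basic} and their adjoints, whose ideal terms add up to a positive multiple of $Q$. Each marker is emptied once and refilled once. Every step commutes with reversing the participating rings, so the composite has the form $Q\sum c_\pi\pi$. The coefficients do not depend on $b_*$. Hence (\ref{small}) holds for large $b_*$, and Lemma \ref{lem:marker} applies. We name each letter after its original slot.

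We first describe a substitution. Suppose that a ring of length at least $5$ contains the marker letters $z,z'$. Take two new markers $a,b$ and two further slots $c,d$. Join $[abcd]$ to the ring, cut off four letters, and apply the adjoint of $zz'ab\mapsto[zz'ab]$. In an ideal term the removed segment consists of $z,z',a,b$. So the inserted word is one of $abcd$, $cdab$, $badc$, $dcba$, and the removed segment is $zz'ab$, $abzz'$, $z'zba$, $baz'z$ respectively. Up to a factor $2$, the ideal terms therefore replace $zz'$ by $cd$ and $z'z$ by $dc$, and they annihilate the rings in which $z,z'$ are not adjacent. Denote this operation by $zz'\to cd$.

(i): Let $u=x_1\cdots x_\ell$. Start with $[z_1z_2z_3z_4]$, where the $z_i$ are markers. If $\ell=5$, join $z_5$ to it. If $\ell\geq8$, join $[z_5z_6z_7z_8]$ and then $z_9,\ldots,z_\ell$ in turn. The result contains $[z_1\cdots z_\ell]$ with a positive coefficient. With further markers $y_i$, apply
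$$
z_1z_2\to x_1y_2,\quad y_2z_3\to x_2y_3,\quad\ldots,\quad y_{\ell-1}z_\ell\to x_{\ell-1}x_\ell .
$$
Only the rings in which each $z_i$ is adjacent to $z_{i+1}$ survive, and they give $[u]$.

(ii): Take markers $z,z'$ and form $[zuz'v]$ by the composite in (i). Cut it into lengths $|u|+2$ and $|v|$. Cut two letters off the first piece and return them to the slots $z,z'$ by the adjoint of closing. In an ideal term $z,z'$ have become adjacent, so they are the ends of the first segment. Since $|u|\neq|v|$, this segment is $zuz'$ or its reverse. We obtain $(u)(v)+(\bar u)(\bar v)$.
\end{proof}

\section{The closing of long rings}\label{s:long}

Put $k=120$, $g=2k$, $L_i=(3/2)^iL_0$ and $L_*=\max\{30L_0,b_*\}$. If $L_i\leq L_*$ let $\mathcal P_i=\emptyset$. Otherwise let $\mathcal P_i$ be a set of $200$ primes in $(L_i/15,L_i/10]$. By the prime number theorem we can choose these sets so that $\Sigma_0$, the $\mathcal P_i$ and the $\mathcal P_i+g$ are pairwise disjoint. Put
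$$
\Sigma_i=\Sigma_0\cup\bigcup_{h<i}\big(\mathcal P_h\cup(\mathcal P_h+g)\big),\qquad\Sigma=\bigcup_i\Sigma_i .
$$
A set of positive integers is {\it sparse up to $x$} if, for each $y\leq x$, it has no element in $[1,y]$ when $y\leq2L_0$, and at most $\sqrt y$ elements there otherwise. The number of elements of $\Sigma$ in an interval $[y,2y]$ is bounded independently of $L_0$. So $\Sigma$ is sparse up to every $x$.

Since $\T$ commutes with $\iota$, a ring can be oriented only relative to some reference. Let $\C^2$ have the orthonormal basis $o_+,o_-$, and let $\varphi$ exchange these vectors. On $\C^2\otimes P(F)$ we let $\iota$ act as $\varphi\otimes\iota$. The {\it oriented closing} of $\ell$ slots is the map
$$
Q_\ell:\qquad o_+\otimes u\mapsto o_+\otimes(u),\qquad o_-\otimes u\mapsto o_-\otimes(\bar u).
$$
{\it Extraction} means cutting $g$ letters off a ring and applying $Q_g^*$ to them.

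\begin{defn}\label{defn:system}
A {\it system of level $i$} consists of the following data. There is a {\it capacity} $N_i\geq10L_i$. There are $m_i$ {\it fixed} slots, divided into groups. Each group $Z$ carries a nonzero orthogonal projection $e_Z\in\C[\Sym(Z)]$, and we put $e=\prod e_Z$. Some groups are called uniform, and for them $e_Z$ is the symmetrizer.

A set $\Lambda$ of positive integers is {\it $i$-legal} if $\Lambda\cap\Sigma_i=\emptyset$ and $\Lambda\setminus\Sigma$ is sparse up to $L_i/10$. For each $i$-legal $\Lambda$ such that $D=n-m_i-\sum_{\ell\in\Lambda}\ell$ lies in $[0,N_i]$, there is a realization of
$$
P_i(\Lambda)=\C^2\otimes eP(F).
$$
Here $F$ consists of the fixed slots, $D$ free slots, and one ring of each length in $\Lambda$. The following maps between these modules are required to be admissible:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item The permutations of the free slots, and $\varphi$.
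\item Joins and extractions.
\item $Q_\ell:P_i(\Lambda)\to P_i(\Lambda\cup\{\ell\})$, whenever $\ell\leq L_i$, $\ell\notin\Lambda$, $\ell+g\notin\Lambda\cup\Sigma_i$, and $\Lambda\setminus\Sigma$ is sparse up to $\ell+g$.
\item For a uniform group $Z$, the operator $\sum_{z\in Z}(z\ p)$ with $p$ free. For any other group $Z$, the operator $e_Z\sigma e_Z$, where the involution $\sigma$ exchanges $Z$ with $|Z|$ free slots.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:level0}
There is a system of level $0$ with $N_0=100L_*$, in which $m_0$ is a constant and the non-uniform groups have size at most $L_*$.
\end{prop}
\begin{proof}
Use the basic modules with $N=N_0+t_*b_*+11$. The fixed slots are the uniform groups, the blocks of Proposition \ref{prop:short}, and two groups $Z_5,Z_6$ of sizes $5,6$. For the last two, $e_Z$ is the projection onto the vectors that are fixed by rotation of the slots and negated by their reversal. After scaling, closing maps the image of $e_Z$ isometrically onto the span of the vectors $(u)-(\bar u)$.

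Realize the two eigenspaces of $\varphi$ in separate copies of $V$. The eigenspace for $+1$ is a submodule of a basic module, to which Lemma \ref{lem:adm}(ii) applies. On the eigenspace for $-1$ we first close $Z_5$. The projection onto the span of the $(u)-(\bar u)$ is admissible, since the complementary span of the $[u]$ is the image of the map in Proposition \ref{prop:short}(i). The resulting realization commutes with $\iota$. Proposition \ref{prop:basic} gives (S1), (S4) and the joins. We use these realizations for all $\Lambda$ that avoid $\Sigma_0$ and have no element below $19$.

Let $19\leq\ell\leq L_0$, and suppose that all elements of $\Lambda$ exceed $\ell+12$. The map $2Q_\ell$ is the sum of two parts. The part $u\mapsto[u]$ preserves the eigenspaces of $\varphi$, and it is admissible by Proposition \ref{prop:short}(i). The part $u\mapsto(u)-(\bar u)$ exchanges them. From $+1$ to $-1$ it is, up to a nonzero scalar, the map of Proposition \ref{prop:short}(ii) applied to $u$ and $Z_5$. From $-1$ to $+1$ we apply that map to $u$ and $Z_6$, and then return the rings of lengths $6$ and $5$ to their slots by the adjoint of the map for $Z_6$ and $Z_5$. Thus $Q_\ell$ is admissible. This gives (S3). It also gives the extractions, because the elements of a $0$-legal set exceed $L_0/10>g+12$.
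\end{proof}

The next lemma lets us store $p+1$ ordered letters in one ring and one slot.

\begin{lem}\label{lem:prime}
Let $p\geq7$ be a prime, let $c\in S_{p+1}$ be a $p$-cycle, and let $f=\sum_{h=0}^{p-1}c^h$. There are elements $x_r\in\C[S_{p+1}]$ with $\sum_rx_r^*fx_r=1$.
\end{lem}
\begin{proof}
For a partition $\lambda$ of $p$, the $c$-fixed subspace of $S^\lambda$ has dimension $(d_\lambda+(p-1)\chi^\lambda(c))/p$. By the Murnaghan--Nakayama rule this vanishes only for $(p-1,1)$ and its conjugate. The partitions $(p,1)$, $(p-1,2)$, $(p-1,1,1)$ also contain $(p)$, $(p-2,2)$, $(p-2,1,1)$ respectively, and the same holds for their conjugates. By the branching rule $f$ is nonzero on every irreducible $S_{p+1}$-module. So the central element $y=\sum_\sigma\sigma^{-1}f\sigma$ is positive definite. Take the elements $\sigma y^{-1/2}$ for $\sigma\in S_{p+1}$.
\end{proof}

\begin{thm}\label{thm:system}
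For every $i\geq0$ there is a system of level $i$. Its fixed slots are those of level $0$ together with, for each $h<i$, a family of $g$ groups $Z$ of size $b_h=\lceil L_h^{1/4}\rceil$ with $e_Z=\Pi_Z$. In particular $m_i=O(L_i^{1/4})$.
\end{thm}
\begin{proof}
Suppose that the system of level $i$ is given, and write $L=L_i$. Note that $gb_i\leq L$. We proceed in two steps.

{\it Step 1: more free slots.} Keeping the fixed slots, we realize the modules $\C^2\otimes eP(F)$ for all $(i+1)$-legal $\Lambda$ and all $D\leq16L$, so that (S1)--(S4) hold with the condition $\ell+g\notin\Lambda\cup\Sigma_{i+1}$ in (S3). If $L\leq L_*$ we keep the given realizations and capacity. This suffices, since Step 2 will have lowered the capacity $100L_*$ by at most $\sum_{h<i}L_h\leq2L_*$.

Let $L>L_*$ and $\mathcal P_i=\{p_1,\ldots,p_{200}\}$. Since $Q_p^*Q_p$ is the element $f$ of Lemma \ref{lem:prime}, the column $\kappa_t=(Q_{p_t}x_r)_r$ is an isometry. Each of its components turns a batch of $p_t+1$ slots into a ring of length $p_t$ and one slot. Apply $\kappa_1,\ldots,\kappa_s$ to consecutive batches of free slots, and call the composite $\kappa$. It leaves $D_s=D-p_1-\cdots-p_s$ free slots.

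Call $s$ {\it valid} if $D_s\leq9L$ and either $s=0$ or $D_s\geq L$. Since $p_t\leq L/10$ and $\sum p_t>13L$, the valid values form a nonempty interval. For valid $s$, the isometry $\kappa$ maps into a sum of copies of $P_i(\Lambda\cup\{p_1,\ldots,p_s\})$. By (S3), any one of the $s$ new rings can be opened by $Q_{p_t}^*$ and closed again admissibly. Indeed $D_s+p_t\leq N_i$ and $p_t+g\leq L_{i+1}/10$, and $p_t+g$ lies outside $\Lambda\cup\mathcal P_i\cup\Sigma_i$. Hence the entries of each $\kappa_t\kappa_t^*$ are admissible, and so are those of $\kappa\kappa^*$. By Lemma \ref{lem:adm}(iii) we obtain a realization. Consecutive valid values of $s$ differ by the isometry $\kappa_{s+1}$, whose components are admissible. So all valid values define the same admissible maps. We use the least one.

A permutation $\pi$ of the $t$-th batch together with the free slots outside all batches satisfies $\kappa\pi=(\kappa_t\pi\kappa_t^*)\kappa$, so it is admissible. If $s\geq1$ there are $D_s-s\geq1$ slots outside the batches, so these permutations generate all permutations of the free slots. Next, $\kappa\varphi$ is $\varphi\kappa$ followed by the reversal of the $s$ new rings. Such a reversal is obtained, up to a scalar, by opening the ring, reversing the slots and closing it. This proves (S1), and it also confirms that $\kappa$ commutes with $\iota$.

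Each map in (S2)--(S4) involves at most $L$ free slots. Take the least $s$ with $D_s\leq9L$ for both its source and its target. Either $s=0$, or both values of $D_s$ exceed $7L$. So $s$ is valid for both, and by (S1) we may assume that the slots involved lie outside the batches. The map then commutes with $\kappa$ and is admissible.

{\it Step 2: longer rings.} Choose $g$ blocks $Z$ of $b_i$ free slots, declare them fixed, and restrict to the image of $\Pi=\prod\Pi_Z$. This lowers the capacity by at most $L$, so it remains at least $15L=10L_{i+1}$. All requirements of level $i+1$ are now clear, except (S3) for $L<\ell\leq3L/2$.

Let $\ell$ and $\Lambda$ be as in (S3). Choose integers $\alpha,\beta$ with
$$
\alpha+\beta=\ell+g,\qquad0.6\ell\leq\alpha\leq0.65\ell,\qquad\alpha,\ \beta,\ \alpha+g,\ \beta+g\notin\Lambda\cup\Sigma .
$$
This is possible because sparseness excludes at most $8\sqrt{\ell+g}$ values of $\alpha$. We have $L/3<\beta$ and $\beta+g<\alpha\leq L$.

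Take one marker from each new block, and arrange the markers in two words $z,z'$ of length $k$. Write the word to be closed as $uv$ with $|u|=\alpha-k$. In the modules of Step 1, apply $Q_\alpha$ to $uz$, apply $Q_\beta$ to $z'v$, join the two rings, and extract $g$ letters into the slots $zz'$. The inequalities above show that all sets of lengths that occur are $(i+1)$-legal and that (S3) applies to both closings. So the composite is admissible. It is a sum of $\alpha\beta(\ell+g)g=O(L^3)$ terms $Q_\ell\pi$. The case of $o_-$ is the mirror image of the case of $o_+$, so we describe the latter.

The joined ring is $(xy)$, where $x$ is a rotation of $uz$ and $y$ is a rotation of $z'v$. In an ideal term the removed segment consists of the marker letters. It is a suffix of one of $x,y$ followed by a prefix of the other. Hence $(x,y)$ is $(uz,z'v)$ or $(zu,vz')$, and the ideal terms add up to $2Q_\ell$.

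If $\pi$ moves fewer than $k$ markers, then the removed segment meets both $z$ and $z'$. So both rings were opened within distance $g$ of a marker letter, and there are only $O(1)$ such terms. As $\delta\leq L^{-1/12}$, the left-hand side of (\ref{small}) is
$$
O(L^{-1/12})+O(L^{3-40/12}),
$$
with absolute implied constants. This is less than $1$ because $L_0$ is large. By Lemma \ref{lem:marker} the map $Q_\ell\Pi$ is admissible.
\end{proof}

\begin{rem}\label{rem:system}
We record two features of the construction.

(i): Suppose that $P_{i+1}(\Lambda)$ is defined and that $P_i(\Lambda)$ has at most $9L_i$ free slots. Then $P_{i+1}(\Lambda)=\Pi P_i(\Lambda)$, and the inclusion is admissible.

(ii): The realization of $P_i(\Lambda)$ does not touch the rings of $\Lambda$. Each of its components converts $\C^2$ and the slots into rings of distinct lengths in $\Sigma\cup\{5\}$, by a map that depends only on $i$ and $D$.
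\end{rem}

\section{Proof for Theorem \ref{thm:modules}(i)}\label{s:irr}

Let $n$ be large and let $I$ be the least index with $L_I\geq n$. Put $m=m_I$ and choose the constant $C$ so that $3m\leq Cn^{1/4}$. Call $\mu$ {\it wide} if its rank is at least $Cn^{1/4}$. The frame of $P_I(\emptyset)$ consists of $n$ slots. So the multiplicity space of $S^\mu$ in $P_I(\emptyset)$ is $\C^2\otimes eS^\mu$, where $S^\mu$ is now a module for the group $G$ of all permutations of the slots.

\begin{lem}\label{lem:glue}
For every $\pi\in G$ there is an admissible operator on $P_I(\emptyset)$ that acts as $1\otimes e\pi e$ on $\C^2\otimes eS^\mu$ for all wide $\mu$.
\end{lem}
\begin{proof}
Let $Z$ be a uniform group, and let $\sigma$ exchange it with a set $Z'$ of free slots. Then $e_Z\sigma e_Z=\sigma e_Ze_{Z'}$, where $e_{Z'}$ is the symmetrizer of $Z'$. On the image of $e_Ze_{Z'}$, the sum $\sum_{p\in Z'}\sum_{z\in Z}(z\ p)$ is the adjacency operator of the Johnson graph $J(2|Z|,|Z|)$, and $\sigma$ is its antipodal map. The latter is a polynomial in the former. So $e_Z\sigma e_Z$ is admissible for uniform groups too. Let $B$ be the set of all fixed slots. Multiplying over the groups, we see that $e\sigma e$ is admissible whenever $\sigma$ exchanges $B$ with $m$ free slots.

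Let $Y$ be the complement of $B\cup\pi^{-1}B$. Choose $\sigma$ as above with $\sigma B\subseteq Y$, and put $e'=\sigma e\sigma$. If $\mu$ is wide, each constituent of $S^\mu$ under $\Sym(Y)$ arises by deleting at most $2m$ boxes. It has rank at least $m$, so it contains every partition of $m$, and $e'$ does not vanish on it. Therefore the identity element of the ideal $\C[\Sym(Y)]\,e'\,\C[\Sym(Y)]$ acts as $1$ on $S^\mu$ for all wide $\mu$. On these modules $e\pi e$ is thus a fixed linear combination of operators $e\pi xe'e\,y$ with $x,y\in\Sym(Y)$.

Each $y$ is admissible. Put $\pi'=\pi x$. The set $\pi'\sigma B$ is disjoint from $B$. Let $\sigma'$ be the involution that exchanges each $z\in B$ with $\pi'\sigma z$. Then $\pi_0=\sigma'\pi'\sigma$ fixes $B$ pointwise, and
$$
e\pi'e'e=(e\sigma'e)\,\pi_0\,(e\sigma e)
$$
is admissible.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:modules}(i).}
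Let $j:P_I(\emptyset)\to V^{\oplus d}$ be the realization, and put $\varepsilon=jj^*$. The admissible operators form the algebra $\varepsilon\,{\rm Mat}_d(\T)\,\varepsilon$. Since $\iota$ acts on $P_I(\emptyset)$ as $\varphi$, we have
\begin{gather}\label{corner}
\varepsilon(M_\mu^\pm)^{\oplus d}\cong(o_+\pm o_-)\otimes eS^\mu .
\end{gather}
For wide $\mu$ the space $eS^\mu$ is nonzero, and $e\C[G]e$ maps onto $\bigoplus_\mu{\rm End}(eS^\mu)$. By Lemma \ref{lem:glue} and the admissibility of $\varphi$, the modules (\ref{corner}) for wide $\mu$ are irreducible and mutually non-isomorphic.

Decompose $M_\mu^\pm$ into irreducible $\T$-modules. As (\ref{corner}) is irreducible, exactly one summand $U$ has $\varepsilon U^{\oplus d}\neq0$. Call it $U_\mu^\pm$. An isomorphism between two of these summands would induce one between the corresponding modules (\ref{corner}).
\hfill$\square$

\medskip

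Let $W$ be the $\T$-submodule of $V$ generated by the components of the vectors in $jP_I(\emptyset)$. It is stable under $S_n\times\langle\iota\rangle$. By the above proof
\begin{gather}\label{W}
W\cap(S^\mu\otimes M_\mu^\pm)=S^\mu\otimes U_\mu^\pm\qquad\hbox{for all wide $\mu$}.
\end{gather}

\section{The density of the module $W$}\label{s:cover}

The systems of \S\ref{s:long} use auxiliary rings that a typical permutation lacks, and they forbid short cycles that it may have. The first two lemmas remove both restrictions. Let $\tau$ denote the trace divided by the dimension.

\begin{lem}\label{lem:join}
Let $J$ be the join of two rings of lengths $c\leq\ell$, and let $K=J^*J/(c\ell)$. Then:
\begin{enumerate}
\item If two fillings $f,f'$ have the same set of letters in the second ring, then $K(f,f')$ is $1$ for $f=f'$ and $0$ otherwise.
\item $\tau(K^2)$ is bounded in terms of $c$ alone.
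\end{enumerate}
\end{lem}
\begin{proof}
(i): The $c\ell$ rings that occur in $Jf$ are distinct. Each of them determines $f$ once the letter sets are known.

(ii): Let $f=(u)(v)$ and $f'=(u')(v')$ have different letter sets, and let $y$ be a letter common to $u'$ and $v$. Consider a ring occurring in both $Jf$ and $Jf'$. If the segments of $u$ and $u'$ overlap or touch in it, then $u$ was inserted within distance $c$ of $y$. This leaves at most $2c^2$ possibilities. Otherwise the segment of $u$ and its neighbors are visible in $(v')$, and they determine the ring. So the off-diagonal entries of $J^*J$ are at most $2c^2+1$. Its row sums equal $c\ell(c+\ell)$. Hence $\tau(K^2)\leq1+(2c^2+1)(c+\ell)/(c\ell)$.
\end{proof}

Let $S$ be a fixed list of $s$ rings. Let $F$ be a list of sufficiently long rings that contains $r$ disjoint sublists of $s$ rings each. Let $F_t^+$ and $F_t^-$ be obtained from $F$ by respectively lengthening and shortening the rings of the $t$-th sublist by the lengths in $S$. Let $J_t$ join the rings of $S$ to those of the $t$-th sublist, one to each.

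\begin{lem}\label{lem:spread}
There are constants $c_1,c_2>0$, depending only on $S$, such that:
\begin{enumerate}
\item For any nonzero submodule $X\subseteq P(S)$, the submodule $\sum_tJ_t(X\circ P(F_t^-))$ of $P(F)$ has density at least $1-(1-c_1)^r$.
\item If the submodules $Y_t\subseteq P(F_t^+)$ have density at least $1-\eta$, then the submodule $\sum_tJ_t^*Y_t$ of $P(S,F)$ has density at least $1-c_2/r-c_2r\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K_t$ be $J_t^*J_t$, scaled to have diagonal entries $1$. It is an induction product of operators from Lemma \ref{lem:join}, so it has the two properties stated there. The dimensions of the source and target of $J_t$ differ by a bounded factor.

(i): Discard the rings outside $S$ and the $t$-th sublist. Let $p$ be the projection induced by the orthogonal projection onto $X$. It does not change the long rings, so $\tau(pK_t)=\tau(p)\geq1/\dim P(S)$. By the Cauchy--Schwarz inequality the image of $pK_tp$ has density at least $\tau(p)^2/\tau(K_t^2)$. Hence the image of $J_tp$ has density at least some $c_1>0$ in the module of the $t$-th sublist. The orthogonal complement of the sum in (i) is the induction product of the $r$ complements of these images and the module of the remaining rings.

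(ii): Let $t\neq t'$. If $K_t(f,f')K_{t'}(f',f)\neq0$, then $f$ and $f'$ agree on all long rings, and so $f=f'$. Thus $\tau(K_tK_{t'})=1=\tau(K_t)$. The average $\bar K$ of the $K_t$ therefore satisfies $\tau((\bar K-1)^2)\leq c_2/r$. So its image $\sum_tJ_t^*P(F_t^+)$ has density at least $1-c_2/r$. Replacing $P(F_t^+)$ by $Y_t$ loses at most $c_2\eta$ for each $t$.
\end{proof}

\begin{lem}\label{lem:typical}
Let $\epsilon>0$ and let $B$ be sufficiently large. For all large $n$, a random permutation in $S_n$ has the following properties with probability at least $1-\epsilon$:
\begin{enumerate}
\item Every cycle length $\ell>B$ has distance more than $\ell^{2/3}$ from $\Sigma$ and from the length of every other cycle longer than $B$.
\item For every $L$ with $B^3\leq L\leq n$, some cycle has its length in $[L^{1/3},L^{2/5}]$.
\item At least $\frac14\log n$ cycles are longer than $\sqrt n$.
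\item The cycles of length at most $B$ have total length at most $B^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The expected number of $\ell$-cycles is $1/\ell$. The expected number of ordered pairs of distinct cycles of lengths $\ell,\ell'$ is at most $1/(\ell\ell')$. By Markov's inequality, (i) and (iv) fail with probability $O(B^{-1/3})$. The number of cycles with length in a given interval has variance at most its mean. So Chebyshev's inequality gives (iii). With $x_h=B^{1.05^h}$, it also shows that an interval $[x_h,x_{h+1}]\subseteq[1,n]$ contains no cycle length with probability $O(1/\log x_h)$. These bounds add up to $O(1/\log B)$, and each interval in (ii) contains some $[x_h,x_{h+1}]$.
\end{proof}

\begin{prop}\label{prop:W}
The dimension of $W$ is $(1-o(1))\,n!$.
\end{prop}
\begin{proof}
Fix $\epsilon>0$, a large $B$, and an index $i_0$ with $L_{i_0}\geq B^3$. Let $\rho$ be a cycle type with the properties in Lemma \ref{lem:typical}. Divide its rings into three lists: $S$ for the lengths at most $B$, $R$ for those in $(B,\sqrt n\,]$, and $F$ for the rest. It suffices to show that $E_\rho^*W$ has density at least $1-\epsilon-o(1)$ in $E_\rho^*V$, uniformly in $\rho$.

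For each $i_0\leq i<I$ select a ring $R_i$ of $R$ with length in $[L_i^{1/3},L_i^{2/5}]$. Repetitions are allowed. Replace the selected rings by sequences of slots. Among the slots of $R_i$ choose $g$ blocks of size $b_i$, with all blocks for all $i$ disjoint. This is possible since $\sum_{h\leq i}gb_h\leq L_i^{1/3}$ for large $B$. Take the image of the product of all the $\Pi_Z$, and close the selected rings again. This gives a submodule $Y\subseteq P(R)$, which is an induction product over the rings of $R$. Closing a ring of length $\ell$ divides the dimension of the ambient space by $\ell$. By Lemma \ref{lem:plancherel} the density of $Y$ is at least
$$
1-\sum_{i\geq i_0}gL_i\exp(-b_i^{2/3})\geq1-\epsilon .
$$

Let $F'$ be obtained from $F$ by bounded changes of the lengths, so that $R$ and $F'$ together hold $n-m_{i_0}$ letters. Let $\Lambda$ be the set of their lengths. By Lemma \ref{lem:typical}(i), for large $B$ and $n$, these lengths are distinct, $\Lambda$ is sparse up to $n$, and the sets $\Lambda$, $\Lambda+g$, $\Sigma$ are pairwise disjoint. So every subset of $\Lambda$ is legal at every level, and (S3) applies at level $i$ to each $\ell\in\Lambda$ with $\ell\leq L_i$.

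Say that a vector {\it lies over $W$} if its realization has all components in $W$. Admissible maps preserve this property, and $P_I(\emptyset)$ lies over $W$. Starting from $P_I(\emptyset)$, close all rings of $R$ and $F'$ that were not selected. These closings are surjective. Identify the free slots and the fixed groups added after level $i_0$ with the slots of the selected rings, so that the groups become the chosen blocks. Then descend through $i=I-1,\ldots,i_0$. At each step apply the inclusion of Remark \ref{rem:system}(i), and close $R_i$ unless it is one of $R_{i_0},\ldots,R_{i-1}$. In that case all slots of $R_i$ are indeed free. The free slots at level $i$ belong to rings of distinct lengths at most $L_i^{2/5}$, so there are at most $L_i^{4/5}$ of them. We conclude that
$$
o_+\otimes(\hbox{image of $e$ on the $m_{i_0}$ fixed slots})\circ Y\circ P(F')\ \subseteq\ P_{i_0}(\Lambda)
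$$
lies over $W$. Choose a component of the realization that is nonzero on the first factors. By Remark \ref{rem:system}(ii) we get a list $\Gamma$ of rings with distinct lengths in $\Sigma\cup\{5\}$ and a nonzero submodule $X\subseteq P(\Gamma)$, both depending only on $i_0$, such that
\begin{gather}\label{seed}
X\circ Y\circ P(F')\subseteq W .
\end{gather}

Fix $r$, and form $F_1^+,\ldots,F_r^+$ from $F$ and $S$ as before Lemma \ref{lem:spread}. Apply Lemma \ref{lem:spread}(i) to $\Gamma$ and $F_t^+$. By Lemma \ref{lem:typical}(iii) the number of available sublists tends to infinity. By (\ref{seed}) and Lemma \ref{lem:cutjoin} we obtain submodules $Y_t\subseteq P(F_t^+)$ of density $1-o(1)$ with $Y\circ Y_t\subseteq W$. If $S$ is empty we are done. Otherwise apply Lemma \ref{lem:spread}(ii), and let $r$ tend to infinity slowly. We obtain a submodule $Y'\subseteq P(S,F)$ of density $1-o(1)$ such that $Y\circ Y'$ maps into $E_\rho^*W$. The map to $E_\rho^*V$ only forgets the order of the rings of equal length in $S$. Their number is bounded, so the image of $Y'$ still has density $1-o(1)$. Hence $E_\rho^*W$ has density at least $(1-\epsilon)(1-o(1))$. The estimates are uniform, because Lemma \ref{lem:typical}(iv) leaves finitely many lists $S$.
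\end{proof}

\section{The dimensions of the Terwilliger algebras of symmetric groups}\label{s:dim}

For $n=3,4,5,6,7$ the dimension of $\T$ is $11$, $43$, $155$, $758$, $4039$ respectively \cite{BM,BO,HO,HMR}. For $n=6,7$ the dimension of $\TT$ is $761$ and $4043$; see \cite{BD,HMR}. The general lower bound for $\dim\T$ in \cite{BM} counts the nonzero intersection numbers, and for $S_n$ it is only $\exp(O(\sqrt n))$. The upper bound in Theorem \ref{thm:dim} is an orbit count, close to the result of \cite{AF} that the conjugation character is asymptotically regular.

\begin{lem}\label{lem:upper}
The dimension of $\TT$ is $\left(\frac12+O(1/n)\right)n!$.
\end{lem}
\begin{proof}
Let $r(y)$ be the number of square roots of $y\in S_n$. The map $w\mapsto xw^{-1}x^{-1}$ fixes $w$ exactly when $(wx)^2=x^2$. Burnside's lemma, applied to pairs of permutations, gives
$$
2\dim\TT=\sum_{\mathcal C}\frac{n!}{|\mathcal C|}+\frac1{n!}\sum_yr(y)^3,
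$$
where $\mathcal C$ runs over the conjugacy classes. At most $2^s$ classes move exactly $s$ letters. A permutation of $s$ letters without fixed points has a centralizer of order at most $s^{s/2}$. So each such class has size at least $(n/e)^s/s^{s/2}\geq(\sqrt n/e)^s$. The first sum is therefore $(1+O(1/n))\,n!$. Since $r$ is the sum of the irreducible characters, the second term is at most $2^nr(1)\leq2^{3n/2}\sqrt{n!}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:modules}(ii), (iii) and Theorem \ref{thm:dim}.}
Put $m_\mu^\pm=\dim M_\mu^\pm$. Put $u_\mu^\pm=\dim U_\mu^\pm$ if $\mu$ is wide, and $u_\mu^\pm=0$ otherwise. A partition that is not wide has a row or column of length at least $n^{3/4}/(2C)$. By Lemma \ref{lem:plancherel} the sum of $d_\mu^2$ over these partitions is $o(n!)$. By Lemma \ref{lem:upper} and the Cauchy--Schwarz inequality, their summands in (\ref{decV}) have total dimension $o(n!)$. Together with (\ref{W}) and Proposition \ref{prop:W} this gives
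$$
\sum_{\mu,\pm}d_\mu u_\mu^\pm=(1-o(1))\,n!,
$$
which is Theorem \ref{thm:modules}(ii). By Theorem \ref{thm:modules}(i) and $\sum_{\mu,\pm}d_\mu^2=2\,n!$ we have
$$
\dim\TT\geq\dim\T\geq\sum_{\mu,\pm}(u_\mu^\pm)^2\geq\frac1{2\,n!}\Big(\sum_{\mu,\pm}d_\mu u_\mu^\pm\Big)^2=\left(\tfrac12-o(1)\right)n!.
$$
Theorem \ref{thm:dim} now follows from Lemma \ref{lem:upper}. Moreover both $\sum(u_\mu^\pm)^2$ and $\sum(m_\mu^\pm)^2$ equal $(\frac12+o(1))\,n!$. Since $u_\mu^\pm\leq m_\mu^\pm$, it follows that
$$
\sum_{\mu,\pm}\Big(u_\mu^\pm-\frac{d_\mu}2\Big)^2=o(n!),\qquad\sum_{\mu,\pm}(m_\mu^\pm-u_\mu^\pm)^2=o(n!).
$$
Markov's inequality gives Theorem \ref{thm:modules}(iii).
\hfill$\square$

\medskip

\noindent{\it Proof of Proposition \ref{prop:neq}.}
Let $\rho$ have $h$ parts, all odd and distinct. Its class splits into two classes of the alternating group. Let $v_\rho$ be the difference of their sums. Conjugation acts on $v_\rho$ by the sign character, and $\iota v_\rho=(-1)^{(n-h)/2}v_\rho$.

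Let $\lambda$ be the self-conjugate partition with diagonal hook lengths $\rho$. By a theorem of Frobenius \cite[\S2.5]{JK}, the two constituents of $\chi^\lambda$ on the alternating group differ only on these two classes. Hence $v_\rho$ is proportional to the difference of their central idempotents. So it lies in the simple ideal of $\C[S_n]$ that belongs to $\lambda$, and every class sum acts on it as a scalar. Thus $\C v_\rho$ is a $\T$-module.

For even $n\geq8$ take $\rho=(n-1,1)$ and $(n-3,3)$. For odd $n\geq13$ take $\rho=(n-4,3,1)$ and $(n-6,5,1)$. In each case we get two different lines that are $\T$-submodules of the same irreducible $\TT$-module $M_{(1^n)}^\pm$.
\hfill$\square$

\begin{rem}
(i): No class sum other than $A$ was used in the proofs of Theorems \ref{thm:modules} and \ref{thm:dim}. Both theorems therefore hold for the subalgebra generated by $A$ and the $E_\rho^*$.

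(ii): We have not obtained an explicit rate for the terms $o(1)$. We also do not know whether $U_\mu^\pm=M_\mu^\pm$ for every wide $\mu$.
\end{rem}

It remains to place the results and methods among earlier work. For Johnson graphs the modules in \cite{Huang} are thin, and the Hahn algebra describes them explicitly. By Theorem \ref{thm:modules}(iii) a typical irreducible $\T$-module has dimension about $d_\mu/2$, far more than the number of conjugacy classes, so it is far from thin. The description by a centralizer algebra \cite{TFIL} nevertheless persists asymptotically. The algebra $\T$ was studied in \cite{BD} for the sake of semidefinite programming bounds on permutation codes. Theorem \ref{thm:dim} shows that working in $\T$ rather than $\TT$ saves only a vanishing fraction of the dimension.

The description of $A$ by cuts and joins is classical; see \cite{GJ}. The use of auxiliary containers follows the use of ancillas for circuits with symmetry \cite{MLH,vM}. The factor $\C^2$ is a reference frame in the sense of \cite{BRS}, and its treatment in Proposition \ref{prop:level0} imitates quantum teleportation. No theorem from these sources is needed in our proofs.

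\end{document}
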